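\documentclass[12pt]{amsart}
\usepackage{times}
\usepackage[T1]{fontenc}
\usepackage{dsfont}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{assA}{Assumption A}
\newtheorem*{assB}{Assumption B}
\numberwithin{equation}{section}

\newcommand{\Ee}{\mathds{E}}
\newcommand{\Pp}{\mathds{P}}
\newcommand{\real}{\mathds{R}}
\newcommand{\rd}{\mathds{R}^d}
\newcommand{\II}{\mathds{1}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\iup}{\mathrm{i}}
\newcommand{\eup}{\mathrm{e}}
\newcommand{\law}{\mathrm{law}}
\newcommand{\sfA}{\mathsf{A}}
\newcommand{\sfT}{\mathsf{T}}
\newcommand{\sfr}{\mathsf{r}}

\begin{document}

\title[A KMT theorem for stable laws]{A Koml\'os--Major--Tusn\'ady theorem for stable laws and pathwise approximation of stable SDEs by an Euler--Maruyama scheme}
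\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a random walk whose step lies at finite Wasserstein-$q$ distance ($q\ge2$) from a non-degenerate $\alpha$-stable law on $\rd$ ($0<\alpha<2$). We prove that it can be coupled with the stable L\'evy process with almost sure error $o(n^{1/q})$ if, and only if, its first two pseudo-moments satisfy two explicit conditions, and we give the corresponding bounds in $L^q$. For Pareto steps and $1<\alpha<2$, the optimal exponent of the error is $\frac{\alpha-1}{4-\alpha}$ almost surely and $\frac{\alpha-1}{\alpha}$ in mean. As an application, the Pareto-driven Euler--Maruyama scheme with step size $\eta$ has the exact Wasserstein-$1$ order $\eta^{2/\alpha-1}$, on path space and for the invariant measure, for every dissipative Lipschitz drift. A bounded correction of the Pareto noise improves this to $\eta^{1/\alpha-\epsilon}$. The proofs use transport duality and integration by parts with respect to jumps of all sizes.
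\end{abstract}

\maketitle

\section{Introduction}

Let $(Z_t)_{t\ge0}$ be an $\alpha$-stable L\'evy process in $\rd$, and consider the stochastic differential equation (SDE)
\begin{equation}\label{SDE}
\dif X_t=b(X_t)\,\dif t+\dif Z_t,\quad X_0=x.
\end{equation}
Stable vectors are costly to sample. It is therefore natural to run the Euler--Maruyama (EM) scheme with iid copies $\xi_1,\xi_2,\dots$ of a simpler random vector $\xi$:
\begin{equation}\label{EM}
Y_0=x,\quad Y_{k+1}=Y_k+\eta b(Y_k)+\eta^{1/\alpha}\xi_{k+1},\quad k=0,1,2,\dots
\end{equation}
Chen, Deng, Schilling and Xu \cite{CDSX} studied this scheme for rotationally invariant $Z$, $\alpha\in(1,2)$, Pareto distributed $\xi$ and a dissipative $\mathcal C^2$ drift. They obtained the Wasserstein-$1$ rate $\eta^{2/\alpha-1}$ for the law at a single time and for the invariant measure.

To know whether $\xi$ can replace the stable noise along a whole trajectory, one has to answer a question which already arises for $b=0$: how closely can the random walk $S_n=\xi_1+\dots+\xi_n$ follow $Z$? By a \emph{coupling} we mean a construction of $(S_n)_{n\ge0}$ and $(Z_t)_{t\ge0}$ on one probability space. Our aim is to find the smallest possible order of
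\[
D_n=\max_{k\le n}|S_k-Z_k|.
\]

\subsection{Motivation, contribution and method}
For Gaussian limits the answer is classical. If $\Ee|\xi|^q<\infty$ for some $q>2$ and the first two moments are matched, Koml\'os, Major and Tusn\'ady (KMT) \cite{KMT} and Major \cite{Maj76} construct a coupling with $D_n=o(n^{1/q})$ a.s., and Sakhanenko \cite{Sak85} one with $\Ee D_n^q\le Cn$. See \cite{Ein89,GZ09} for higher dimensions and \cite{Cha12} for an approach by Stein's method.

Much less is known for $\alpha<2$. Rates for the law of $S_n$ at one time are well studied, see \cite{CW92,Xu19,CNXY19}. For paths, Stout \cite{Sto79} obtained almost sure errors $o(n^{1/\gamma})$ with $\alpha\le\gamma<2$ for symmetric variables, and Berkes, Dabrowski, Dehling and Philipp \cite{BDDP86} proved a strong approximation theorem for random vectors. Coutin, Decreusefond and Huang \cite{CDH24} gave a Wasserstein rate in fractional Sobolev spaces, which is slower than the rate at one time. Gonz\'alez C\'azares, Kramer-Bang and Mijatovi\'c \cite{GKM24} found rate-optimal couplings of L\'evy processes in small time by pairing their jumps. In our problem, pairing each step with a stable vector makes $S_n-Z_n$ a random walk, so the error cannot fall below $\sqrt n$. We know of no earlier result which passes this barrier for $\alpha<2$.

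We prove stable counterparts of the KMT--Major and Sakhanenko theorems, for all $\alpha\in(0,2)$, all dimensions and all non-degenerate spectral measures. The step $\xi$ need not have a density. Two features differ from the Gaussian case. The moments have to be matched only when $q$ reaches certain thresholds, which we determine exactly. Moreover, the thresholds for almost sure and for mean approximation are different.

For the EM scheme, the results of \cite{CDSX} have been extended to decreasing step sizes \cite{CJXX23}, to noise with independent components \cite{DZ24}, and to multiplicative noise with Lipschitz or H\"older coefficients \cite{CXZZ24}. These works bound the error at one time or for the invariant measure. We show that the rate $\eta^{2/\alpha-1}$ holds for trajectories in the uniform norm. We also show that it is exact for every dissipative Lipschitz drift; in \cite{CDSX} exactness is proved for the Ornstein--Uhlenbeck process.

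Our proof does not use the dyadic quantile construction of KMT. As in Lindeberg's method we exchange the steps gradually, and we estimate the effect on a path functional $F$. If $F$ is Lipschitz for the uniform norm, its gradient is a measure of bounded mass on the time axis. Hence it costs little, on average over $i$, to move a derivative in the $i$-th step to the next jump of $Z$ of size about $R$, which arrives after a time of order $R^\alpha$. There we can integrate by parts. The scale $R$ then contributes roughly $R^{\alpha+1-k}$ to derivatives of order $k$. For $k=3$ this is summable over dyadic $R$, precisely because $\alpha<2$, and so only two moments of $\xi$ matter.

Three tools are borrowed: integration by parts in the jump sizes \cite{Bis83,BBM07}, the Hopf--Lax approach to transport duality \cite{BGL01,Kuw10}, and the stable form of the Maurey--Pisier interpolation \cite{Pis86}.

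\subsection{Notation}
We write $|\cdot|$ and $\langle\cdot,\cdot\rangle$ for the Euclidean norm and scalar product of vectors and tensors, $\|\cdot\|_p$ for $L^p$ norms, and $q'=q/(q-1)$. The space $\mathcal C_b^\infty$ consists of the smooth functions which are bounded with all their derivatives. For a path $w\in(\rd)^M$ and a function $F$ on $(\rd)^M$, set
\[
\|w\|=\max_{k\le M}|w_k|,\qquad |\nabla F|_*=\sum_{k=1}^M|\nabla_{w_k}F|.
\]
These norms are dual to each other. The Wasserstein-$1$ distance $W_1$ on $(\rd)^M$ refers to $\|\cdot\|$. The characteristic function of $\xi$ is $\varphi_\xi$, and $C,c$ are positive constants which may change from line to line.

\subsection{Assumptions and main results}
Throughout, $\alpha\in(0,2)$ and $\zeta$ has the law of $Z_1$. The L\'evy measure of $Z$ is
\[
\nu(A)=\int_{\mathds S^{d-1}}\int_0^\infty\II_A(r\vartheta)\,\frac{\dif r}{r^{1+\alpha}}\,\Lambda(\dif\vartheta),
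\]
where $\Lambda$ is a finite measure whose support spans $\rd$. No symmetry is required.

\begin{assA}
For a given $q\in[2,\infty)$, the vectors $\xi$ and $\zeta$ can be defined jointly in such a way that $u:=\xi-\zeta$ satisfies $\Ee|u|^q<\infty$.
\end{assA}

For Gaussian $\zeta$ this would be the KMT condition $\Ee|\xi|^q<\infty$. We define the \emph{pseudo-moments}
\[
\Delta_1=\Ee u\qquad\text{and, if }(\alpha-1)q>\alpha,\qquad
\Delta_2=\Ee\big[\xi\xi^\top-\zeta\zeta^\top\big]=\Ee\big[\zeta u^\top+u\zeta^\top+uu^\top\big].
\]
The condition $(\alpha-1)q>\alpha$ means $q'<\alpha$, so $\Delta_2$ exists by H\"older's inequality. Both quantities depend only on the laws of $\xi$ and $\zeta$, by Proposition~\ref{char} below.

\begin{theorem}\label{main1}
Under \textbf{Assumption A}, there is a coupling such that
\[
|S_n-Z_n|=o(n^{1/q})\quad\text{a.s.}
\]
if, and only if, both of the following conditions hold:
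\begin{enumerate}
\item\label{c1} $\alpha q<2-\alpha$, or $\Delta_1=0$;
\item\label{c2} $(\alpha-1)q<4-\alpha$, or $\Delta_2=0$.
\end{enumerate}
\end{theorem}

Note that $\Delta_2$ is defined whenever the inequality in \eqref{c2} fails.

\begin{theorem}\label{main2}
Let \textbf{Assumption A} hold and $\Delta_1=0$.
\begin{enumerate}
\item If $(\alpha-1)q<\alpha$, or if $(\alpha-1)q>\alpha$ and $\Delta_2=0$, there is a coupling such that
\[
\Ee D_n^q\le Cn\quad\text{for all }n\ge1.
\]
\item If $(\alpha-1)q>\alpha$ and $\Delta_2\ne0$, there is a coupling such that $\|D_n\|_q\le Cn^{1-1/\alpha}$ for all $n\ge1$. Every coupling satisfies $\Ee|S_n-Z_n|\ge cn^{1-1/\alpha}$ for large $n$.
\end{enumerate}
\end{theorem}

\begin{remark}
Putting formally $\alpha=2$ and $q>2$ gives the theorems of KMT--Major and Sakhanenko. As there, the moment assumption cannot be weakened in general. Suppose that $\xi$ is a point nearest to $\zeta$ in a closed set $A$. If $S_n-Z_n=O(n^{1/q})$ a.s., then $\mathrm{dist}(Z_n-Z_{n-1},A)=O(n^{1/q})$ a.s., and the Borel--Cantelli lemma forces $\Ee|u|^q<\infty$.

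We do not determine the exact mean rate when $(\alpha-1)q=\alpha$, nor the analogue of the $O(\log n)$ bound of KMT.
\end{remark}

For the SDE we work under the following assumption.

\begin{assB}
We have $\alpha\in(1,2)$ and $\varphi_\zeta(\theta)=\eup^{-|\theta|^\alpha}$. There are $\theta_1,\theta_2>0$ and $K\ge0$ such that for all $x,y\in\rd$
\[
\langle b(x)-b(y),x-y\rangle\le-\theta_1|x-y|^2+K,\qquad |b(x)-b(y)|\le\theta_2|x-y|.
\]
\end{assB}

Then \eqref{SDE} has a unique invariant measure $\mu$, see Proposition~\ref{contr}. Fix $T>0$, and measure the error on the time window $[N\eta,N\eta+T]$ by
\[
\mathcal W(N,\eta)=W_1\Big(\law\big((X_{(N+k)\eta})_{0\le k\le T/\eta}\big),\ \law\big((Y_{N+k})_{0\le k\le T/\eta}\big)\Big).
\]

\begin{theorem}\label{main3}
Let \textbf{Assumptions A} and \textbf{B} hold with $(\alpha-1)q>\alpha$ and $\Ee\xi=0$, and set
\[
\sfr(\eta)=|\Delta_2|\,\eta^{2/\alpha-1}+\eta^{1/\alpha-1/q}.
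\]
There are $C,\eta_0>0$ such that the following statements hold for $\eta<\eta_0$.
\begin{enumerate}
\item\label{e1} For all $x\in\rd$ and $N\ge0$, one has $\mathcal W(N,\eta)\le C(1+|x|)\,\sfr(\eta)$.
\item\label{e2} The chain \eqref{EM} has an invariant probability measure, and every such measure $\mu_\eta$ satisfies $W_1(\mu,\mu_\eta)\le C\,\sfr(\eta)$.
\item\label{e3} If $\Delta_2\neq0$, then $\mathcal W(0,\eta)$ \textup{(}for fixed $x$\textup{)} and $W_1(\mu,\mu_\eta)$ are of exact order $\eta^{2/\alpha-1}$ as $\eta\downarrow0$.
\end{enumerate}
\end{theorem}

\begin{remark}
By Proposition~\ref{pareto}, the Pareto vector of \cite{CDSX} satisfies \textbf{Assumption A} for every $q$, with $\Delta_1=0$ and $\Delta_2\ne0$. For this vector, the error $o(n^\gamma)$ can be achieved almost surely if, and only if, $\gamma>\frac{\alpha-1}{4-\alpha}$, whereas the optimal mean error is of order $n^{(\alpha-1)/\alpha}$.

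Adding a suitable multiple of a vector of random signs makes $\Delta_2$ vanish. For every $\epsilon>0$, the error then drops to $O(n^\epsilon)$ for the walk and to $O(\eta^{1/\alpha-\epsilon})$ for the scheme.
\end{remark}

The theorems are proved in Section~\ref{sec2}. They rest on Lemma~\ref{key}, to which Section~\ref{sec3} is devoted. Appendix~\ref{appA} contains the proofs of the auxiliary propositions, and Appendix~\ref{appB} the lower bounds.

\subsection{Auxiliary propositions}
We use some standard facts on stable laws, see \cite[\S14]{Sato}. One has $\Pp(|\zeta|>r)\le Cr^{-\alpha}$ and $|\varphi_\zeta(\theta)|\ge\eup^{-C|\theta|^\alpha}$. If $\zeta'$ is an independent copy of $\zeta$, then
\begin{equation}\label{rot}
s^{1/\alpha}\zeta+(1-s)^{1/\alpha}\zeta'+\chi(s)\quad\text{has the law of }\zeta,\qquad 0\le s\le1.
\end{equation}
Here $\chi(s)$ is a fixed vector multiplied by $1-s^{1/\alpha}-(1-s)^{1/\alpha}$ if $\alpha\ne1$, and by $s\log s+(1-s)\log(1-s)$ if $\alpha=1$. Since $u\in L^2$, we also have for all $r>0$, all events $E$ and $1\le p<\alpha$
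\begin{equation}\label{tail}
\Pp(|\zeta|+|u|>r)\le Cr^{-\alpha},\qquad \big\|(|\zeta|+|u|)\II_E\big\|_p\le C_p\,\Pp(E)^{1/p-1/\alpha}.
\end{equation}

\begin{proposition}\label{char}
Under \textbf{Assumption A}, $\varphi_\xi(\theta)-\varphi_\zeta(\theta)=\iup\langle\theta,\Delta_1\rangle+o(|\theta|)$ as $\theta\to0$. If $(\alpha-1)q>\alpha$, the remainder equals $-\frac12\langle\theta,\Delta_2\theta\rangle+o(|\theta|^2)$.
\end{proposition}

\begin{proposition}\label{pareto}
Let $\alpha\in(1,2)$ and $\varphi_\zeta(\theta)=\eup^{-|\theta|^\alpha}$. Define $r_0$ by $\nu(|z|>r_0)=1$, and let $\xi$ have the Pareto law $\II_{\{|z|>r_0\}}\nu(\dif z)$. Then \textbf{Assumption A} holds with bounded $u$, and
\[
\Delta_1=0,\qquad\Delta_2=-v_0I_d,\qquad\text{where } v_0=\frac{\alpha r_0^2}{d(2-\alpha)}.
\]
If $\mathsf e$ is uniform on $\{-1,1\}^d$ and independent of $\xi$, then $\xi+\sqrt{v_0}\,\mathsf e$ satisfies \textbf{Assumption A} with bounded $u$ and $\Delta_1=0$, $\Delta_2=0$.
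\end{proposition}

The next proposition is a variant of the duality argument in \cite{BGL01,Kuw10}.

\begin{proposition}\label{dual}
Let $(\mu_t)_{0\le t\le t_1}$ be a curve of probability measures on $(\rd)^M$ which is continuous and piecewise $\mathcal C^1$ in total variation. Suppose that, for almost every $t$ and all $F\in\mathcal C_b^\infty$,
\[
\Big|\frac{\dif}{\dif t}\mu_t(F)\Big|\le v(t)\,\big\||\nabla F|_*\big\|_{L^{q'}(\mu_t)}+h(t)\|F\|_\infty,
\]
where $v,h\ge0$ have finite integrals $\bar v,\bar h$. Then for every $L>0$ there are random paths $w,w'$ with laws $\mu_0,\mu_{t_1}$ such that
\[
\Ee\big[(\|w-w'\|\wedge L)^q\big]\le\bar v^q+L^q\bar h.
\]
If $h=0$, they can be chosen so that $\Ee\|w-w'\|^q\le\bar v^q$.
\end{proposition}

\begin{proposition}\label{contr}
Under \textbf{Assumption B}, there are $C_0,\lambda>0$ such that the solutions of \eqref{SDE} started at $x$ and $y$ satisfy
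\[
W_1\big(\law(X_t^x),\law(X_t^y)\big)\le C_0\eup^{-\lambda t}|x-y|,\quad t\ge0.
\]
There is a unique invariant probability measure $\mu$. It has a finite first moment, and $W_1(\law(X^x_t),\mu)\le C(1+|x|)\eup^{-\lambda t}$.
\end{proposition}

The first assertion is \cite[Theorem 1.2]{Wan16} with $p=1$ and $\theta=2$. The others follow from it by Banach's fixed point theorem.

\section{Proof of Theorems \ref{main1}, \ref{main2} and \ref{main3}}\label{sec2}

\subsection{Auxiliary lemmas}\label{aux}
In this subsection and in Section~\ref{sec3}, \textbf{Assumption A} holds with $(\alpha-1)q\ne\alpha$. \emph{The constants there depend only on the law of $\zeta$, on $q$, on the parameter $\epsilon$ below, and on an upper bound for $\|u\|_2$.}

Put $\delta_1=|\Delta_1|$. Put $\delta_2=|\Delta_2|$ if $(\alpha-1)q>\alpha$, and $\delta_2=0$ otherwise. For $\epsilon\in(0,1/q)$ and $R\ge1$ define
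\begin{align*}
\sfA(n)&=\|u\|_q\,n^{1/q}+\delta_1n+\delta_2n^{1-1/\alpha},\\
\sfA_R(n)&=\|u\|_q\,n^{1/q}+n^\epsilon\big(\delta_1R^{\alpha}+\delta_2R^{\alpha-1}\big),\\
\sfT_R(n)&=\sqrt n\,\big(\delta_1R^{\alpha/2-1}+\delta_2R^{\alpha/2-2}\big).
\end{align*}

We pass from $\zeta$ to $\xi$ through an intermediate law. Let $\sigma$ be independent of $(\zeta,u)$, equal to $0$ with probability $\frac12$, and uniform on $(0,\frac32)$ otherwise. Set $V=\zeta+\sigma u$ and $\pi=\law(V)$. The reason for this choice is that
\begin{equation}\label{dom}
\Ee\sigma=\Ee\sigma^2=\tfrac38,\qquad\law(\zeta)\le2\pi,\qquad\int_0^{3/2}\law(\zeta+su)\,\dif s\le3\pi.
\end{equation}
Let $V_1,\dots,V_N$ be iid with law $\pi$ and independent of $Z$. Let $w\in(\rd)^{2N}$ be the walk whose steps alternate between the $V_i$ and the increments of $Z$:
\begin{equation}\label{walk}
w_k=V_1+\dots+V_{\lceil k/2\rceil}+Z_{\lfloor k/2\rfloor},\quad 1\le k\le2N.
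\end{equation}
We write $w^{i,x}$ for the same path with $V_i$ replaced by $x\in\rd$.

\begin{lemma}\label{key}
For $N\ge1$ and $F\in\mathcal C_b^\infty((\rd)^{2N})$, put
\[
\Phi(x)=\sum_{i=1}^N\Ee F(w^{i,x}),\qquad G=\big\||\nabla F|_*(w)\big\|_{q'}.
\]
If $\varrho$ is the law of $\zeta$ or the law of $\xi$, then for all $R\ge1$
\[
|\pi(\Phi)-\varrho(\Phi)|\le C\min\big\{G\,\sfA(N),\ G\,\sfA_R(N)+\|F\|_\infty\sfT_R(N)\big\}.
\]
\end{lemma}

We postpone the proof to Section~\ref{sec3}, and show first how the lemma produces couplings.

\begin{lemma}\label{coupling}
For every $n\ge1$ there is a coupling with
\begin{equation}\label{cp1}
\|D_n\|_q\le C\,\sfA(n).
\end{equation}
For every $n\ge1$, $R\ge1$ and $L>0$ there is a coupling with
\begin{equation}\label{cp2}
\Pp(D_n\ge L)\le CL^{-q}\sfA_R(n)^q+C\,\sfT_R(n).
\end{equation}
\end{lemma}

\begin{proof}
It suffices to couple $(S_k)_{k\le n}$ and $(Z_k)_{k\le n}$, since the rest of the two processes can be sampled from their conditional laws. Choose $M$ with $n<2^M\le2n$. We start from a walk with $2^M$ independent steps of law $\zeta$, and change the laws of the steps in $M$ stages, keeping them independent.

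In stage $\ell\in\{1,\dots,M\}$, call the $n_\ell=2^{M-\ell}$ odd multiples of $2^{\ell-1}$ in $\{1,\dots,2^M\}$ \emph{active}. We move the common law of the active steps linearly from $\law(\zeta)$ to $\pi$, and then linearly from $\pi$ to $\law(\xi)$. The \emph{partner} of an active index $i$ is $i+2^{\ell-1}$. It precedes the next active index, and it is a multiple of $2^\ell$, so its step is still stable. After the last stage, the first $2^M-1$ steps have the law of $\xi$.

Consider one half of stage $\ell$. Up to the direction of time, the active steps have the law $(1-t)\varrho+t\pi$, $0\le t\le1$, with $\varrho$ as in Lemma~\ref{key}. Let $\mu_t$ be the law of the walk. We realize it by marking each active index independently with probability $t$, and drawing the marked steps from $\pi$ and the other active steps from $\varrho$. The number $N$ of marks is binomial with parameters $n_\ell$ and $t$.

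Condition on the marks, and on all steps except the marked ones and their partners. The walk then has the form $(w_{\iota(k)}+y_k)_k$, where $w$ is as in \eqref{walk}, $w_0=0$, and the indices $\iota(k)$ and vectors $y_k$ are fixed. A test function $F$ of the walk thus becomes a function $\tilde F$ of $w$, with $\|\tilde F\|_\infty\le\|F\|_\infty$ and $|\nabla\tilde F|_*\le|\nabla F|_*$ at corresponding points. Let $\tilde\Phi$ and $\tilde G$ be associated with $\tilde F$ as in Lemma~\ref{key}, both being zero if $N=0$. Then
\[
\|\tilde G\|_{q'}\le\big\||\nabla F|_*\big\|_{L^{q'}(\mu_t)}.
\]

By the product rule, $\frac{\dif}{\dif t}\mu_t(F)$ is a sum over the active indices $i$, in whose $i$-th term the law of the $i$-th step is replaced by $\pi-\varrho$. The index $i$ is marked with probability $t$, independently of the other steps. Hence
\[
\frac{\dif}{\dif t}\mu_t(F)=\frac1t\,\Ee\big[\pi(\tilde\Phi)-\varrho(\tilde\Phi)\big].
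\]
Since $N/n_\ell\le1$ has mean $t$, Jensen's inequality gives $\|N^\beta\|_q\le n_\ell^\beta\,t^{\beta\wedge(1/q)}$ for $\beta>0$. By Lemma~\ref{key} and H\"older's inequality, the hypothesis of Proposition~\ref{dual} holds on this piece of the curve with either of the choices
\[
v(t)=Ct^{\epsilon-1}\sfA(n_\ell),\ h(t)=0,\qquad\text{or}\qquad v(t)=Ct^{\epsilon-1}\sfA_R(n_\ell),\ h(t)=Ct^{-1/2}\sfT_R(n_\ell).
\]
These functions are integrable on $(0,1)$. Every non-zero term of $\sfA$, $\sfA_R$ and $\sfT_R$ is a positive power of $n_\ell$, so the sums over $\ell$ are geometric. Apply Proposition~\ref{dual} to the concatenation of the $2M$ pieces. The first choice gives \eqref{cp1}, and the second, with Markov's inequality, gives \eqref{cp2}.
\end{proof}

\subsection{Proof of the theorems}

\begin{proof}[Proof of Theorem \ref{main1}]
If \eqref{c1} fails, Proposition~\ref{lower} with $k=1$ shows that $\Pp(D_n\ge cn^{1/q})\ge\frac12$ for every coupling and all large $n$. If \eqref{c1} holds and \eqref{c2} fails, then $\alpha>1$, $\Delta_1=0$ and $\Delta_2\ne0$, and the same follows with $k=2$. This proves necessity.

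Assume now \eqref{c1} and \eqref{c2}, and write $n=2^m$. It is enough to find numbers $t_m\to0$ and, for each $m$, a coupling such that
\begin{equation}\label{goal}
\sum_m\Pp\big(D_n\ge t_mn^{1/q}\big)<\infty.
\end{equation}
Indeed, we can use these couplings independently on consecutive blocks of lengths $1,2,4,\dots$ The assertion then follows from the Borel--Cantelli lemma and $\sum_{m\le M}t_m2^{m/q}=o(2^{M/q})$.

Set $u_m=u\II_{\{|u|\le n^{1/q}\}}$ and $P_m=\Pp(|u|>n^{1/q})$. Fix $p>q$, with $(\alpha-1)p<\alpha$ in case $(\alpha-1)q<\alpha$. Summing geometric series under the expectation, we get
\begin{equation}\label{sums}
\sum_m\Big(nP_m+n^{1-p/q}\,\Ee|u_m|^p+n^{1-1/q}\,\Ee|u-u_m|\Big)\le C\,\Ee|u|^q.
\end{equation}
The walks with steps distributed as $\zeta+u$ and $\zeta+u_m$ can be made to agree up to time $n$ outside an event of probability $nP_m$. By \eqref{sums} and the gluing lemma, it suffices to prove \eqref{goal} for the second walk.

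We apply Lemma~\ref{coupling} with $(u_m,p)$ in place of $(u,q)$. For the rest of the proof, $\delta_1,\delta_2,\sfA,\sfA_R,\sfT_R$ refer to this pair. The constants do not depend on $m$, because $\|u_m\|_2\le\|u\|_2$. We will show that either
\begin{equation}\label{alt1}
\big(n^{-1/q}\sfA(n)\big)_m\in\ell^p,
\end{equation}
or, for suitable $R=R(n)$ and $\epsilon$,
\begin{equation}\label{alt2}
\big(n^{-1/q}\sfA_R(n)\big)_m\in\ell^p\quad\text{and}\quad\big(\sfT_R(n)\big)_m\in\ell^1.
\end{equation}
In both situations \eqref{goal} holds if $t_m\to0$ slowly enough. By \eqref{sums}, the sequence $n^{1/p-1/q}\|u_m\|_p$ is in $\ell^p$. Thus only the terms with $\delta_1$ and $\delta_2$ need attention.

\smallskip\noindent\textbf{Case 1:} $\Delta_1=0$, and $(\alpha-1)q<\alpha$ or $(\alpha-1)q\ge4-\alpha$.
Here $\delta_1\le\Ee|u-u_m|$, so $n^{1-1/q}\delta_1$ is summable. If $(\alpha-1)q<\alpha$, then $\delta_2=0$ and \eqref{alt1} holds. Otherwise $\Delta_2=0$, and \eqref{tail} yields
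\[
\delta_2\le2\,\Ee\big[(|\zeta|+|u|)\,|u|\,\II_{\{|u|>n^{1/q}\}}\big]\le C\sum_{k\ge m}2^{k/q}P_k^{1-1/\alpha}.
\]
With $\beta=1-\frac1\alpha-\frac1q>0$, this reads
\[
n^\beta\delta_2\le C\sum_{k\ge m}2^{-(k-m)\beta}\,(2^kP_k)^{1-1/\alpha}.
\]
By \eqref{sums} and Young's convolution inequality, the right-hand side is in $\ell^{\alpha/(\alpha-1)}\subset\ell^p$. So \eqref{alt1} holds again.

\smallskip\noindent\textbf{Case 2:} $\Delta_1=0$ and $\alpha\le(\alpha-1)q<4-\alpha$.
As before, $\delta_1\le Cn^{1/q-1}$. For every $s>q$, H\"older's inequality and \eqref{tail} give $\delta_2\le C_s\|u_m\|_s\le C_sn^{1/q-1/s}$. Hence $\delta_2\le C_\epsilon n^\epsilon$ for all $\epsilon>0$. Take $R=n^\gamma$ with
\[
\frac1{4-\alpha}<\gamma<\frac1{(\alpha-1)q};\qquad\text{in particular, }\gamma\alpha<1.
\]
Then
\begin{align*}
n^{\epsilon-1/q}\big(\delta_1R^\alpha+\delta_2R^{\alpha-1}\big)&\le Cn^{\epsilon+\gamma\alpha-1}+Cn^{2\epsilon+\gamma(\alpha-1)-1/q},\\
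\sfT_R(n)&\le Cn^{1/q-1/2-\gamma(1-\alpha/2)}+Cn^{\epsilon+(1-\gamma(4-\alpha))/2}.
\end{align*}
All four exponents are negative for small $\epsilon$, which proves \eqref{alt2}.

\smallskip\noindent\textbf{Case 3:} $\Delta_1\ne0$.
By \eqref{c1} we have $\alpha q<2-\alpha$. Thus $\alpha<1$, $\delta_2=0$ and $\delta_1\le\Ee|u|$. Take $R=n^\gamma$ with $\frac1{2-\alpha}<\gamma<\frac1{\alpha q}$. For small $\epsilon$, both $n^{\epsilon-1/q}R^\alpha$ and $\sqrt n\,R^{\alpha/2-1}$ are negative powers of $n$, and \eqref{alt2} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Use the couplings \eqref{cp1} independently on consecutive blocks of lengths $1,2,4,\dots$ Minkowski's inequality gives $\|D_n\|_q\le C\sfA(n)$ for all $n$ simultaneously. This is the upper bound in both parts. The lower bound is contained in Proposition~\ref{lower}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
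Start $X$ at $x$ and $Y$ at $y$. Then
\begin{equation}\label{diff}
X_{k\eta}-Y_k=x-y+\eta\sum_{i<k}\big(b(X_{i\eta})-b(Y_i)\big)+\big(Z_{k\eta}-\eta^{1/\alpha}S_k\big)+\mathsf J_k,
\end{equation}
where $\mathsf J_k=\int_0^{k\eta}\big(b(X_s)-b(X_{\eta\lfloor s/\eta\rfloor})\big)\,\dif s$. By Proposition~\ref{contr}, $\Ee|X_s|\le C(1+|x|)$ for all $s$. Together with $\Ee|Z_s|=Cs^{1/\alpha}$, this gives
\begin{equation}\label{J}
\Ee\max_{k\le T/\eta}|\mathsf J_k|\le\theta_2\int_0^T\Ee|X_s-X_{\eta\lfloor s/\eta\rfloor}|\,\dif s\le C_T(1+|x|)\eta^{1/\alpha}.
\end{equation}
The process $(\eta^{-1/\alpha}Z_{t\eta})_{t\ge0}$ has the law of $Z$, and we couple it with $S$ by Theorem~\ref{main2}. Then $\Ee\max_{k\le T/\eta}|Z_{k\eta}-\eta^{1/\alpha}S_k|\le C_T\sfr(\eta)$. The discrete Gronwall lemma yields
\begin{equation}\label{finite}
\Ee\max_{k\le T/\eta}|X_{k\eta}-Y_k|\le C_T\big(|x-y|+(1+|x|)\,\sfr(\eta)\big).
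\end{equation}

Now let $y=x$ and $d_N=W_1(\law(X_{N\eta}),\law(Y_N))$. Choose $T_0>1$ with $C_0\eup^{-\lambda(T_0-1)}\le\frac14$, and put $n_0=\lfloor T_0/\eta\rfloor$. We compare $X_{(N+n_0)\eta}$ and $Y_{N+n_0}$ with the solution of the SDE started from $Y_N$ and run for time $n_0\eta$. Proposition~\ref{contr} and \eqref{finite} give
\[
d_{N+n_0}\le\tfrac14d_N+C(1+\Ee|Y_N|)\,\sfr(\eta)\le\tfrac14d_N+C\big(1+\Ee|X_{N\eta}|+d_N\big)\sfr(\eta).
\]
Take $\eta_0$ so small that $C\sfr(\eta)\le\frac14$. For $N\le n_0$, the quantity $d_N$ is bounded by \eqref{finite}. Iterating, and using $\Ee|X_t|\to\int|z|\,\mu(\dif z)$, we find
\begin{equation}\label{unif}
\sup_Nd_N\le C(1+|x|)\,\sfr(\eta),\qquad\limsup_{N\to\infty}d_N\le C\,\sfr(\eta),
\end{equation}
with $C$ independent of $x$. Part \eqref{e1} follows if we couple $X_{N\eta}$ and $Y_N$ optimally and then apply \eqref{finite}.

The chain is Feller, and its first moments are bounded by \eqref{unif}. So it has an invariant probability measure by the Krylov--Bogoliubov theorem. Let $g$ be bounded and $1$-Lipschitz. By \eqref{unif}, $\limsup_N|\Ee g(Y_N)-\mu(g)|\le C\sfr(\eta)$ for every starting point $x$. Integrating in $x$ with respect to an invariant $\mu_\eta$ and using Fatou's lemma, we get $|\mu_\eta(g)-\mu(g)|\le C\sfr(\eta)$. Kantorovich duality gives Part \eqref{e2}.

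Finally, $\eta^{1/\alpha-1/q}=o(\eta^{2/\alpha-1})$, so Part \eqref{e3} follows from Proposition~\ref{lowerEM}.
\end{proof}

\section{Integration by parts and the proof of Lemma \ref{key}}\label{sec3}

We keep the notation of Section~\ref{aux} and fix $N$ and $F$. The plan is to show that $\nabla\Phi$ is close to an affine map, in an integral sense with respect to $\pi$.

\subsection{Jumps on all scales}
Since the support of $\Lambda$ spans $\rd$, there are disjoint sets $O_1,\dots,O_d\subset\mathds S^{d-1}$ of positive $\Lambda$-measure with the following property: the matrices whose $l$-th column lies in $O_l$ for each $l$ have uniformly bounded inverses. Let $f$ be the probability density proportional to
\[
\exp\Big(-\frac1{(\rho-1)(2^{1/\alpha}-\rho)}\Big)\II_{(1,2^{1/\alpha})}(\rho).
\]
It is smooth on $\real$, and $f'/f$ and $f''/f$ have moments of all orders under $f$.

Put $R_j=2^{j/\alpha}$ for $j\ge0$. Let $Z^{j,l}$, $j\ge0$, $1\le l\le d$, be independent compound Poisson processes. The process $Z^{j,l}$ has rate $\kappa2^{-j}$ and jumps $R_j\rho\vartheta$, where the \emph{radius} $\rho$ has density $f$ and the \emph{direction} $\vartheta$ is independent of $\rho$ with law $\Lambda(\cdot\cap O_l)/\Lambda(O_l)$. The L\'evy measures of these processes live on disjoint sets and have finite total mass. For a small enough constant $\kappa>0$, each of them is bounded by $\nu$. We may therefore assume that
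\[
Z=Z^\circ+\sum_{j,l}Z^{j,l}
\]
with an independent L\'evy process $Z^\circ$. Let $\mathcal G$ be the $\sigma$-field generated by $V_1,\dots,V_N$, by $Z^\circ$, and by the jump times and directions of all $Z^{j,l}$. Given $\mathcal G$, the radii are iid with density $f$.

For $1\le i\le N$, let $T^i_{j,l}$, $\rho^i_{j,l}$, $\vartheta^i_{j,l}$ be the time, radius and direction of the first jump of $Z^{j,l}$ after time $i$. Define linear maps $e^i,m^i_j:\rd\to(\rd)^{2N}$ by
\[
(e^iv)_k=v\,\II_{\{\lceil k/2\rceil\ge i\}},\qquad
(m_j^iv)_k=\sum_{l=1}^dv^l\vartheta^i_{j,l}\,\II_{\{\lfloor k/2\rfloor\ge T^i_{j,l}\}}\quad\text{for }v=\sum_{l=1}^dv^l\vartheta^i_{j,l}.
\]
Thus $e^iv$ is the change of the path when $v$ is added to $V_i$, and $m^i_jv$ produces the same displacement later, by altering $d$ radii. The map $m_j^i$ is $\mathcal G$-measurable, and $|v^l|\le C|v|$. Set
\[
\tau_j^i=1+\max_{j'\in\{j,j+1\}}\max_{l\le d}T^i_{j',l},\qquad
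\omega_j^i=1+\sum_{j'\in\{j,j+1\}}\sum_{l\le d}\Big(\Big|\frac{f'}f\Big|^2+\Big|\frac{f''}f\Big|\Big)(\rho^i_{j',l}).
\]
These variables are independent of $V_1,\dots,V_N$. Uniformly in $i$ and $j$,
\begin{equation}\label{mom}
\Pp(\tau^i_j-i\ge s2^j)\le C\eup^{-cs}\quad(s\ge0),\qquad\|\omega^i_j\|_p\le C_p\quad(p<\infty).
\end{equation}
Directly from the definitions,
\begin{equation}\label{supp}
(e^iv-m_j^iv)_k=(m^i_jv-m^i_{j+1}v)_k=0\quad\text{unless }\ i\le\lceil k/2\rceil\le\tau_j^i.
\end{equation}

\begin{lemma}\label{ibp}
Let $k\in\{1,2\}$, let $j_1,\dots,j_k\in\{j,j+1\}$, and let $v_1,\dots,v_k$ be unit vectors. There is a random variable $W^i$ with $|W^i|\le CR_j^{-k}\omega^i_j$ such that, for all $x\in\rd$ and all $\mathcal G$-measurable random $\Psi\in\mathcal C^\infty_b$,
\[
\Ee\big[\nabla^k\Psi(w^{i,x})[m^i_{j_1}v_1,\dots,m^i_{j_k}v_k]\,\big|\,\mathcal G\big]=\Ee\big[\Psi(w^{i,x})\,W^i\,\big|\,\mathcal G\big].
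\]
Given $\mathcal G$, the variable $W^i$ is centred and depends only on the radii $\rho^i_{j_1,l},\dots,\rho^i_{j_k,l}$, $l\le d$.
\end{lemma}

\begin{proof}
Given $\mathcal G$, the path $w^{i,x}$ is an affine function of the radii. The derivative in the direction $m^i_jv$ is the constant coefficient operator $R_j^{-1}\sum_lv^l\,\partial/\partial\rho^i_{j,l}$. We integrate by parts against the product density of the radii; there are no boundary terms. One derivative in a radius produces the factor $-f'/f$, and two derivatives in the same radius produce $f''/f$. Taking $\Psi=1$ shows that $W^i$ is centred.
\end{proof}

\subsection{The cost of moving a derivative}
For $1\le t\le N$ put $\gamma_t=|\nabla_{w_{2t-1}}F|+|\nabla_{w_{2t}}F|$, so that $\sum_t\gamma_t=|\nabla F|_*$. Define
\[
B_j(x)=\sum_{i=1}^N\Ee\Big[\omega_j^i\sum_{i\le t\le\tau^i_j\wedge N}\gamma_t(w^{i,x})\Big].
\]

\begin{lemma}\label{count}
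Let $\epsilon\in(0,1/q)$. For all $j\ge0$ and all measurable $g:\rd\to[0,1]$,
\[
\pi(gB_j)\le CG\,\big(1+2^j\pi(g)\big)\big(1+N2^{-j}\big)^\epsilon\qquad\text{and}\qquad\pi(B_j)\le CGN.
\]
\end{lemma}

\begin{proof}
Since $V_i$ has law $\pi$ and is independent of everything else,
\[
\pi(gB_j)=\Ee\sum_{t=1}^N\gamma_t(w)M_t\le G\,\Big\|\max_{t\le N}M_t\Big\|_q,\qquad
M_t:=\sum_{i\le t}g(V_i)\,\omega^i_j\,\II_{\{\tau^i_j\ge t\}}.
\]
The second assertion follows from $M_t\le\sum_{i\le N}\omega^i_j$ and \eqref{mom}.

For the first, fix an integer $p\ge1/\epsilon$; then $p>q$. Split $\{1,\dots,N\}$ into consecutive intervals $I_1,I_2,\dots$ of length $2^j$, the last one possibly shorter. Put
\[
y_{i,h}=\omega_j^i\,\II_{\{\tau^i_j-i\ge(h-1)2^j\}},\quad h\ge0.
\]
By \eqref{mom} and the Cauchy--Schwarz inequality, $\|y_{i,h}\|_p\le C\eup^{-ch}$. Moreover,
\[
\max_{t\in I_s}M_t\le\sum_{h=0}^{s-1}\ \sum_{i\in I_{s-h}}g(V_i)\,y_{i,h}.
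\]
The family $(y_{i,h})$ is independent of $(V_i)$. Expand the $p$-th power of the inner sum and apply H\"older's inequality to each product of $p$ variables $y_{i,h}$. For $I=I_{s-h}$ this gives
\[
\Big\|\sum_{i\in I}g(V_i)y_{i,h}\Big\|_p\le C\eup^{-ch}\Big\|\sum_{i\in I}g(V_i)\Big\|_p\le C\eup^{-ch}\big(1+2^j\pi(g)\big).
\]
In the last step we used $g\le1$ and Rosenthal's inequality, which states that for $g\ge0$
\begin{equation}\label{ros}
\Big\|\sum_{i=1}^ng(V_i)\Big\|_p\le C_p\Big(n\,\pi(g)+\big(n\,\pi(g^p)\big)^{1/p}\Big).
\end{equation}
Summing over $h$, we obtain $\|\max_{t\in I_s}M_t\|_p\le C(1+2^j\pi(g))$. There are at most $1+N2^{-j}$ intervals, so the maximum over $s$ costs a factor $(1+N2^{-j})^{1/p}$.
\end{proof}

\subsection{Affine approximation of $\nabla\Phi$}
Let $U_{j,0}=\Phi$, and for $k=1,2,3$ define the symmetric $k$-linear forms
\[
U_{j,k}(x)[v_1,\dots,v_k]=\sum_{i=1}^N\Ee\,\nabla^kF(w^{i,x})[m^i_jv_1,\dots,m^i_jv_k].
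\]
We claim that
\begin{equation}\label{move}
|\nabla U_{j,k}-U_{j,k+1}|+|U_{j,k+1}-U_{j+1,k+1}|\le CR_j^{-k}B_j,\qquad k=0,1,2.
\end{equation}
Indeed, a derivative in $x$ in the direction $v$ adds the argument $e^iv$. For unit vectors, each of the two differences is therefore a sum over $i$ of at most three terms of the form
\[
\Ee\,\nabla^{k+1}F(w^{i,x})[z,m^i_{j_1}v_1,\dots,m^i_{j_k}v_k],\qquad j_1,\dots,j_k\in\{j,j+1\},
\]
where $z$ is one of the two paths in \eqref{supp}. The function $\Psi=\nabla F[z]$ satisfies $|\Psi|\le C\sum_{i\le t\le\tau^i_j\wedge N}\gamma_t$. This proves \eqref{move} for $k=0$, and Lemma~\ref{ibp} applied to $\Psi$ proves it for $k=1,2$.

Since $\Pp(m^i_j\ne0)\le CN2^{-j}$, we have $U_{j,k}\to0$ uniformly as $j\to\infty$, for $k\ge1$. Writing $U_{j,3}$ as a telescoping series, we get from \eqref{move}
\begin{equation}\label{third}
|\nabla U_{j,2}|\le CR_j^{-2}\bar B_j,\qquad\text{where }\bar B_j:=\sum_{k\ge j}2^{-2(k-j)/\alpha}B_k.
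\end{equation}

Choose $r_1$ with $\Pp(|\zeta|\le r_1)\ge\frac12$. Let $\zeta_0$ be independent of $(\zeta,u,\sigma)$, with the law of $\zeta$ conditioned on $|\zeta|\le r_1$. By \eqref{dom}, $\law(\zeta_0)\le4\pi$. Define a symmetric matrix and a vector by
\[
H_j=\Ee\,U_{j,2}(\zeta_0),\qquad a_j=\Ee\big[U_{j,1}(\zeta_0)-U_{j,2}(\zeta_0)\zeta_0\big].
\]

\begin{lemma}\label{affine}
Let $\epsilon\in(0,1/q)$ and $j\ge0$. Let $E\subset\{|\zeta|+|u|\le R_j\}$ be an event determined by $(\zeta,u)$, with $\Pp(E)\le C_12^{-j}$. Then, with $C$ depending also on $C_1$,
\[
\Ee\big[\II_E\,|\nabla\Phi(V)-a_j-H_jV|\big]\le CG\,(1+N2^{-j})^\epsilon.
\]
\end{lemma}

\begin{proof}
Call a measure $\mathfrak m$ on $\rd$ \emph{small} if $\mathfrak m\le C\pi$ and $\mathfrak m(\rd)\le C2^{-j}$. For a small measure, Lemma~\ref{count} gives
\begin{equation}\label{small}
\mathfrak m(\bar B_j)\le CG\,(1+N2^{-j})^\epsilon\sum_{k\ge j}2^{(k-j)(1-2/\alpha)}\le CG\,(1+N2^{-j})^\epsilon.
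\end{equation}
The series converges because $\alpha<2$.

We join $\zeta_0$ to $V$ by a random curve $\Gamma$. It first follows
\[
s\mapsto s^{1/\alpha}\zeta+(1-s)^{1/\alpha}\zeta_0+\chi(s),\quad0\le s\le1,
\]
and then the segment from $\zeta$ to $\zeta+\sigma u$. On $E$, the speed on the first part is at most $R_jh(s)$, where $h$ is a fixed integrable function. Hence $\Gamma$ has length at most $CR_j$ on $E$. Consider the measure
\[
\mathfrak m(A)=R_j^{-1}\,\Ee\Big[\II_E\int_\Gamma\II_A(z)\,|\dif z|\Big].
\]
Its mass is at most $C\Pp(E)$. By \eqref{rot}, the point with parameter $s$ on the first part has a law bounded by $2\,\law(\zeta)\le4\pi$. The segment contributes at most $\int_0^{3/2}\law(\zeta+su)\,\dif s\le3\pi$. So $\mathfrak m$ is small. The measure $\Pp(E,\,V\in\cdot\,)$ is small as well.

Next, we have the identity
\begin{align*}
\nabla\Phi(V)-U_{j,1}(\zeta_0)-U_{j,2}(\zeta_0)(V-\zeta_0)
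&=(\nabla\Phi-U_{j,1})(V)+\int_\Gamma(\nabla U_{j,1}-U_{j,2})(z)\,\dif z\\
&\quad+\int_\Gamma\big(U_{j,2}(z)-U_{j,2}(\zeta_0)\big)\,\dif z.
\end{align*}
We bound the first two terms by \eqref{move}. By \eqref{third}, the last integrand is at most $CR_j^{-2}\int_\Gamma\bar B_j\,|\dif z|$. On $E$, the whole expression is therefore bounded by
\[
C\bar B_j(V)+CR_j^{-1}\int_\Gamma\bar B_j(z)\,|\dif z|.
\]
Averaging the left-hand side of the identity over $\zeta_0$ gives $\nabla\Phi(V)-a_j-H_jV$. The claim now follows from Jensen's inequality and \eqref{small}.
\end{proof}

A single affine map will serve for all scales. Put
\[
a=a_0,\qquad H=\begin{cases}H_0&\text{if }(\alpha-1)q>\alpha,\\0&\text{if }(\alpha-1)q<\alpha.\end{cases}
\]

\begin{lemma}\label{coeff}
Let $\epsilon\in(0,1/q)$ and $j\ge0$. Then
\begin{align}
|a_j-a|&\le CGN^\epsilon2^{j(1-\epsilon)},\label{ca}\\
R_j|H_j-H|&\le CGN^\epsilon2^{j(1-\epsilon)},\label{cH}
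\end{align}
where, if $(\alpha-1)q<\alpha$, we require in \eqref{cH} that $\epsilon>1-1/\alpha$. Furthermore,
\begin{gather}
|a|\le CGN,\qquad|H|\le CGN^{1-1/\alpha},\label{size}\\
|a_j|+R_j|H_j|\le C\|F\|_\infty\sqrt{N2^j}\,R_j^{-1}.\label{tv}
\end{gather}
\end{lemma}

\begin{proof}
From \eqref{move}, $\law(\zeta_0)\le4\pi$ and Lemma~\ref{count} with $g=1$, we get
\begin{equation}\label{incr}
|a_k-a_{k+1}|+R_k|H_k-H_{k+1}|\le C\pi(B_k)\le CG\min\big\{N^\epsilon2^{k(1-\epsilon)},\,N\big\}.
\end{equation}
For $2^k\le N$ this uses the first bound of Lemma~\ref{count}, and for $2^k>N$ the second. Summing over $k<j$ gives \eqref{ca}.

If $(\alpha-1)q>\alpha$, then $1-\epsilon-1/\alpha>0$, and \eqref{cH} follows by summing over $k<j$. In this case we also obtain the bound for $H$ in \eqref{size}: we sum over all $k$, split the sum at $2^k=N$, and use $H_k\to0$. If $(\alpha-1)q<\alpha$ and $\epsilon>1-1/\alpha$, then \eqref{cH} follows by summing over $k\ge j$.

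One integration by parts shows that
\[
|U_{0,1}(x)|+|U_{0,2}(x)|\le C\sum_{i=1}^N\Ee\big[\omega^i_0\,|\nabla F|_*(w^{i,x})\big].
\]
By H\"older's inequality, the $\pi$-integral of the right-hand side is at most $CGN$. This bounds $a$.

It remains to prove \eqref{tv}. The entries of $H_j$ are of the form $\pi(g\,U_{j,k}[v_1,\dots,v_k])$ with $k=2$, unit vectors $v_1,v_2$ and $|g|\le C$. The entries of $a_j$ are sums of $d+1$ such terms with $k\in\{1,2\}$. By Lemma~\ref{ibp},
\[
\pi\big(g\,U_{j,k}[v_1,\dots,v_k]\big)=\Ee\Big[F(w)\sum_{i=1}^Ng(V_i)W^i\Big].
\]
Given $\mathcal G$, the $W^i$ are centred, with second moments at most $CR_j^{-2k}$. If $i'>\tau^i_j$, then $W^i$ and $W^{i'}$ involve different jumps and are conditionally independent. Therefore
\[
\Ee\Big|\sum_{i=1}^Ng(V_i)W^i\Big|^2\le CR_j^{-2k}\sum_{i=1}^N\Ee[\tau^i_j-i+1]\le CN2^jR_j^{-2k},
\]
and \eqref{tv} follows.
\end{proof}

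\subsection{Proof of Lemma \ref{key}}
Let $P(x)=\langle a,x\rangle+\frac12\langle x,Hx\rangle$. We first prove that
\begin{equation}\label{rem}
\Ee\big[|u|\,|\nabla\Phi(V)-\nabla P(V)|\big]\le CG\,\|u\|_qN^{1/q}.
\end{equation}
Fix $\epsilon\in(0,1/q)$ for which \eqref{cH} holds. This is possible because $(\alpha-1)q<\alpha$ means $1-1/\alpha<1/q$. The events
\[
\Omega_j=\big\{|\zeta|+|u|\le R_j,\ |u|\le2^{j/q}\|u\|_q\big\},\quad j\ge0,
\]
increase with $j$, and $\Pp(\Omega_j^c)\le C2^{-j}$ by \eqref{tail} and Markov's inequality. Put $J=\lfloor\log_2N\rfloor$, $E_0=\Omega_0$, $E_j=\Omega_j\setminus\Omega_{j-1}$ for $1\le j\le J$, and $E_*=\Omega_J^c$.

For $j\le J$ we have $\Pp(E_j)\le C2^{-j}$, and $|V|\le2R_j$ on $E_j$. Lemma~\ref{affine}, \eqref{ca} and \eqref{cH} give
\[
\Ee\big[\II_{E_j}|u|\,|\nabla\Phi(V)-\nabla P(V)|\big]\le CG\,\|u\|_q\,2^{j/q}(N2^{-j})^\epsilon.
\]
Since $\epsilon<1/q$, the sum over $j\le J$ is at most $CG\|u\|_qN^{1/q}$.

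On $E_*$ we treat $\nabla\Phi$ and $\nabla P$ separately. Let $g(x)=\Ee[|u|\II_{E_*}\mid V=x]$. As $\Pp(E_*)\le C/N$, we have $\pi(g)\le C\|u\|_qN^{-1/q'}$; also $\pi(g^q)\le\|u\|_q^q$. By \eqref{ros},
\[
\Ee\big[\II_{E_*}|u|\,|\nabla\Phi(V)|\big]\le\Ee\Big[|\nabla F|_*(w)\sum_{i=1}^Ng(V_i)\Big]\le CG\,\|u\|_qN^{1/q}.
\]
By \eqref{size}, $|a|\,\pi(g)$ obeys the same bound. If $H\ne0$, then $q'<\alpha$, and \eqref{tail} and \eqref{size} yield
\[
|H|\,\Ee\big[\II_{E_*}|u|\,|V|\big]\le CGN^{1-1/\alpha}\,\|u\|_q\,N^{1/\alpha-1/q'}=CG\,\|u\|_qN^{1/q}.
\]
This proves \eqref{rem}.

Now let $\varsigma$ be either $\sigma$ or the constant $1$, so that $\zeta+\varsigma u$ has the law $\pi$ or $\law(\xi)$. In both cases $\Ee\varsigma=\Ee\varsigma^2$. Hence
\[
\Ee\big[P(\zeta+\varsigma u)-P(\zeta)\big]=\Ee\varsigma\cdot\big(\langle a,\Delta_1\rangle+\tfrac12\langle H,\Delta_2\rangle\big),
\]
where the last term is absent if $(\alpha-1)q<\alpha$. On the other hand, $\sigma$ has the density $\frac13$ on $(0,\frac32)$, so
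\begin{align*}
\Ee\big|(\Phi-P)(\zeta+\varsigma u)-(\Phi-P)(\zeta)\big|
&\le\int_0^{3/2}\Ee\big[|u|\,|\nabla(\Phi-P)(\zeta+su)|\big]\,\dif s\\
&\le3\,\Ee\big[|u|\,|\nabla(\Phi-P)(V)|\big].
\end{align*}
With \eqref{rem} we conclude that
\[
|\pi(\Phi)-\varrho(\Phi)|\le C\big(G\,\|u\|_qN^{1/q}+\delta_1|a|+\delta_2|H|\big).
\]
Inserting \eqref{size} gives the first bound of the lemma.

For the second, let $\epsilon\in(0,1/q)$ be arbitrary; note that $a$ and $H$ do not depend on $\epsilon$. Choose $j$ with $R_j\le R<R_{j+1}$. We estimate $|a|\le|a-a_j|+|a_j|$ by \eqref{ca} and \eqref{tv}. If $(\alpha-1)q>\alpha$, we estimate $|H|\le|H-H_j|+|H_j|$ by \eqref{cH} and \eqref{tv}. As $2^j=R_j^\alpha$, this gives the second bound. \qed

\appendix

\section{Proofs of Propositions \ref{char}, \ref{pareto} and \ref{dual}}\label{appA}

\begin{proof}[Proof of Proposition \ref{char}]
We have
\[
\varphi_\xi(\theta)-\varphi_\zeta(\theta)-\iup\langle\theta,\Delta_1\rangle
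=\Ee\big[\eup^{\iup\langle\theta,\zeta\rangle}\big(\eup^{\iup\langle\theta,u\rangle}-1-\iup\langle\theta,u\rangle\big)\big]+\iup\,\Ee\big[\big(\eup^{\iup\langle\theta,\zeta\rangle}-1\big)\langle\theta,u\rangle\big].
\]
Both claims follow by dominated convergence. After division by $|\theta|$, a majorant is $4|u|$. After division by $|\theta|^2$, a majorant is $|u|^2+|\zeta||u|$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pareto}]
Write $\zeta=\sqrt{2\mathsf S}\,\mathsf N$, where $\mathsf N$ is standard normal and $\mathsf S$ is an independent positive $\frac\alpha2$-stable variable. The series for the density of $\mathsf S$ \cite[XVII.6]{Fel71} gives $|\Pp(\mathsf S>s)-cs^{-\alpha/2}|\le Cs^{-\alpha}$ for all $s>0$. Conditioning on $\mathsf N$, we get
\[
\psi(r):=\Pp(|\zeta|>r)=c'r^{-\alpha}+O(r^{-2\alpha}).
\]
By scaling, $c'=\lim_{t\downarrow0}t^{-1}\Pp(|Z_t|>1)=\nu(|z|>1)=r_0^\alpha$. The vector $\xi=r_0\,\psi(|\zeta|)^{-1/\alpha}\zeta/|\zeta|$ has the required Pareto law. The function $r_0\psi(r)^{-1/\alpha}-r$ is locally bounded on $[0,\infty)$ and is $O(r^{1-\alpha})$ at infinity. Thus $u$ is bounded. Further,
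\[
\varphi_\xi(\theta)=1-|\theta|^\alpha+\int_{|z|\le r_0}(1-\cos\langle\theta,z\rangle)\,\nu(\dif z)=\varphi_\zeta(\theta)+\tfrac12v_0|\theta|^2+o(|\theta|^2).
\]
Adding $\sqrt{v_0}\,\mathsf e$ multiplies $\varphi_\xi$ by $1-\frac12v_0|\theta|^2+O(|\theta|^4)$. The pseudo-moments can now be read off from Proposition~\ref{char}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{dual}]
We may assume $\bar v>0$. Let $\mathsf c(x,y)=(\|x-y\|\wedge L)^q$. By Kantorovich duality \cite[Theorems 4.1 and 5.10]{Vil09}, it suffices to show that
\[
\mu_{t_1}(\psi)-\mu_0(\phi)\le\bar v^q+L^q\bar h
\]
for bounded continuous $\phi,\psi$ with $\psi(y)-\phi(x)\le\mathsf c(x,y)$. Replace $\phi$ by $\sup_y\{\psi(y)-\mathsf c(\cdot,y)\}$, and add a common constant to $\phi$ and $\psi$. We may then assume that $\phi$ is Lipschitz and $0\le\phi\le L^q$. Define
\[
Q_s(y)=\inf_z\big\{\phi(y-sz)+s\|z\|^q\big\},\quad s\ge0.
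\]
The infimum may be restricted to a fixed bounded set of $z$, so $Q$ is Lipschitz in $(s,y)$. Moreover, $Q_0=\phi$, $Q_1\ge\psi$ and $0\le Q\le L^q$. Convexity of $\|\cdot\|^q$ gives
\[
Q_{s+r}(y+rz)\le Q_s(y)+r\|z\|^q,\qquad r\ge0.
\]
This inequality and the bounds on $Q$ are preserved by mollification in $(s,y)$, one-sided in $s$. Let $\tilde Q\in\mathcal C^\infty_b$ be such a mollification. Differentiating at $r=0$ and optimizing over the direction of $z$, we get
\[
\partial_s\tilde Q_s+\rho\,|\nabla\tilde Q_s|_*\le\rho^q\quad\text{for all }\rho\ge0.
\]
Choose $\rho=\rho(y)$ proportional to $|\nabla\tilde Q_s(y)|_*^{q'-1}$ with $\|\rho\|_{L^q(\mu_t)}=\bar v$, or $\rho=0$ if the gradient vanishes $\mu_t$-a.e. Then
\[
\mu_t(\partial_s\tilde Q_s)+\bar v\,\big\||\nabla\tilde Q_s|_*\big\|_{L^{q'}(\mu_t)}\le\bar v^q.
\]
Put $s(t)=\bar v^{-1}\int_0^tv(r)\,\dif r$. The function $t\mapsto\mu_t(\tilde Q_{s(t)})$ is absolutely continuous, and by the hypothesis its derivative is at most $v(t)\bar v^{q-1}+h(t)L^q$. Integrating and removing the mollification proves the first claim. The second follows as $L\to\infty$, by weak compactness of the set of couplings and monotone convergence.
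\end{proof}

\section{Exactness of the rates}\label{appB}

As in \cite[Appendix B]{CDSX}, the lower bounds start from characteristic functions. For the bound in probability we average over many short blocks.

\begin{proposition}\label{lower}
Let \textbf{Assumption A} hold. Suppose that either $k=1$ and $\Delta_1\ne0$, or $k=2$, $(\alpha-1)q>\alpha$, $\Delta_1=0$ and $\Delta_2\ne0$. Put $\beta=\alpha\wedge k$. There are $c>0$ and $n_1$ such that, for every coupling and all $n\ge n_1$,
\[
\Ee|S_n-Z_n|\ge c\,n^{(\beta+1-k)/\beta},\qquad\Pp\big(D_n\ge c\,n^{(\beta+1-k)/(2k-\beta)}\big)\ge\tfrac12.
\]
\end{proposition}

\begin{proof}
By Proposition~\ref{char}, there are a unit vector $v$ and a complex number $z\ne0$ such that
\[
\varphi_\xi(v/R)/\varphi_\zeta(v/R)=1+zR^{-k}(1+o(1)),\quad R\to\infty.
\]
Let $c_0=1/(4|z|)$, let $R$ be large, and let $1\le m\le c_0R^\beta$ be an integer. Then $|\varphi_\zeta(v/R)|^m\ge c$. Since $|(1+y)^m-1|\ge m|y|/2$ whenever $m|y|\le\frac12$, we obtain
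\begin{equation}\label{gap}
\big|\varphi_\xi(v/R)^m-\varphi_\zeta(v/R)^m\big|\ge c_1mR^{-k}
\end{equation}
for some $c_1>0$. The left-hand side is at most $R^{-1}\Ee|S_m-Z_m|$. Taking $m=n=c_0R^\beta$ gives the first bound.

For the second, let $R=c_2n^{1/(2k-\beta)}$ with a small constant $c_2$, and put $m=\lfloor c_0R^\beta\rfloor$ and $M=\lfloor n/m\rfloor$. For a path $w$ with $w_0=0$ define
\[
\Theta(w)=\frac1M\sum_{s=1}^M\exp\big(\iup\langle v,w_{sm}-w_{(s-1)m}\rangle/R\big).
\]
Each of $\Theta(S)$ and $\Theta(Z)$ is an average of $M$ iid variables of modulus one. By Chebyshev's inequality, each lies within $2/\sqrt M$ of its mean with probability at least $\frac34$. Hence, by \eqref{gap}, with probability at least $\frac12$,
\[
2D_n/R\ge|\Theta(S)-\Theta(Z)|\ge c_1mR^{-k}-4/\sqrt M.
\]
The quantity $mR^{-k}\sqrt M$ is comparable to $(nR^{\beta-2k})^{1/2}=c_2^{\beta/2-k}$. For small $c_2$ the right-hand side is therefore at least $\frac12c_1mR^{-k}$, and so $D_n\ge cR^{\beta+1-k}$.
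\end{proof}

\begin{proposition}\label{lowerEM}
In the setting of Theorem~\ref{main3}, let $\Delta_2\ne0$ and fix $x$. Then, for all small $\eta$, both $\mathcal W(0,\eta)$ and $W_1(\mu,\mu_\eta)$ are at least $c\,\eta^{2/\alpha-1}$.
\end{proposition}

\begin{proof}
Any coupling of the two discrete paths extends to a coupling of their driving noises. Use \eqref{diff} with $y=x$ and $k=n:=\lfloor T/\eta\rfloor$. By \eqref{J} and Proposition~\ref{lower},
\[
c\,\eta^{2/\alpha-1}\le\Ee\big|Z_{n\eta}-\eta^{1/\alpha}S_n\big|\le(1+\theta_2T)\,\Ee\max_{k\le n}|X_{k\eta}-Y_k|+C(1+|x|)\eta^{1/\alpha}.
\]
Since $1/\alpha>2/\alpha-1$, the first claim follows.

For the second, let $\mathcal L_0=-(-\Delta)^{\alpha/2}$ and $\mathcal L=\langle b,\nabla\rangle+\mathcal L_0$. There is $g\in\mathcal C_c^\infty(\rd)$ with $\mu(\langle\Delta_2,\nabla^2g\rangle)\ne0$. Otherwise $\langle\theta,\Delta_2\theta\rangle\hat\mu(\theta)$ would vanish identically, which is impossible because $\hat\mu\ne0$ near the origin.

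Put $y=x+\eta b(x)$, where now $x\in\rd$ is arbitrary. Fourier inversion, Proposition~\ref{char} and dominated convergence give, uniformly in $y$,
\begin{align*}
\Ee g(y+\eta^{1/\alpha}\xi)&=\Ee g(y+Z_\eta)+\tfrac12\eta^{2/\alpha}\langle\Delta_2,\nabla^2g(y)\rangle+o(\eta^{2/\alpha}),\\
\Ee g(y+Z_\eta)&=g(y)+\eta\mathcal L_0g(y)+O(\eta^2).
\end{align*}
The functions $\mathcal L_0g$ and $\nabla^2g$ are Lipschitz. For $\eta\theta_2\le\frac12$, the segment $[x,y]$ meets the support of $g$ only if $x$ lies in a fixed compact set. Taylor's formula therefore yields, uniformly in $x$,
\[
\Ee g\big(x+\eta b(x)+\eta^{1/\alpha}\xi\big)-g(x)=\eta\mathcal Lg(x)+\tfrac12\eta^{2/\alpha}\langle\Delta_2,\nabla^2g(x)\rangle+(1+|x|)\,o(\eta^{2/\alpha}).
\]
The left-hand side has $\mu_\eta$-integral zero, and $\mu(\mathcal Lg)=0$. By Theorem~\ref{main3}\,\eqref{e2}, $\mu_\eta\to\mu$ in $W_1$. Consequently,
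\[
\lim_{\eta\downarrow0}\frac{\mu(\mathcal Lg)-\mu_\eta(\mathcal Lg)}{\eta^{2/\alpha-1}}=\tfrac12\,\mu\big(\langle\Delta_2,\nabla^2g\rangle\big)\ne0.
\]
Since $\mathcal Lg$ is Lipschitz, this proves the second claim.
\end{proof}

\end{document}
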